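\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{On the universal consistency of the Kozachenko--Leonenko entropy estimate for ergodic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply the nearest neighbor entropy estimate of Kozachenko and Leonenko to $n$ overlapping blocks of length $m$ of a stationary ergodic process in $\R^d$. Neither smoothness nor mixing is assumed. Divided by $m$, the estimate converges almost surely to the differential entropy rate of every process with $\EXP\{\ln^2(1+\|X_0\|)\}<\infty$ if and only if $m\to\infty$ and $m/\ln n\to0$. The exponent $2$ cannot be lowered. For fixed $m$, the estimate converges to the block entropy, almost surely and in $L_1$, whenever the entropy rate and $\EXP\{\ln(1+\|X_0\|)\}$ are finite. This follows from a necessary and sufficient tail condition, valid when the present shares finite information with the past. If that information is allowed to diverge, however slowly, then no estimate of the marginal entropy is consistent.
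\end{abstract}

{\sc Index terms}: differential entropy rate, nearest neighbor estimate, ergodic process, universal consistency

\section{Introduction}

A random vector $Z$ with density $f$ has differential entropy
\[
H(Z)=H(f)=-\int f(z)\ln f(z)\,dz .
\]
If $\EXP\{\ln(1+\|Z\|)\}<\infty$, the integral is well defined in $[-\infty,\infty)$, and we put $H(Z)=-\infty$ when $Z$ has no density. Let $(X_t)_{t\in\mathbb Z}$ be a stationary ergodic process in $\R^d$, and write $X_i^j=(X_i,\dots,X_j)$. When $\EXP\{\ln(1+\|X_0\|)\}<\infty$, its differential entropy rate is
\[
h=\lim_{m\to\infty}\frac{H(X_1^m)}m=\inf_m\frac{H(X_1^m)}m\in[-\infty,\infty).
\]
Our aim is to determine when nearest neighbor distances along one trajectory recover $h$ and the block entropies $H(X_1^m)$.

For finite alphabets, match lengths play the role of nearest neighbor distances. Their relation to the entropy rate was found by Wyner and Ziv \cite{WZ} and Ornstein and Weiss \cite{OW}. Grassberger \cite{Gra} proposed to average them over the sample. Shields \cite{Sh} showed that this average fails for some ergodic processes, and Kontoyiannis et al.\ \cite{KASW} proved consistency under a Doeblin condition. For real-valued processes there are estimates of $h$ based on quantization (Feutrill and Roughan \cite{FR}). Mixtures of universal codes over all quantization levels are consistent for ergodic processes under conditions on the support or the tails (Ryabko \cite{Ry}; D\c{e}bowski \cite{Deb}).

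The estimate commonly used in practice is much simpler. Fix $k\ge1$, and let $R_{n,i}$ be the Euclidean distance from $X_i$ to its $k$-th nearest neighbor among the $X_j$, $j\ne i$, $1\le j\le n$. Put
\begin{equation}\label{KL}
H_n=\frac1n\sum_{i=1}^n\ln\big((n-1)v_dR_{n,i}^d\big)-\Psi(k),
\end{equation}
where $v_d$ is the volume of the unit ball of $\R^d$ and $\Psi$ is the digamma function. This estimate is due to Kozachenko and Leonenko \cite{KL} for $k=1$; see Singh et al.\ \cite{Si} for general $k$. We write $H_{n,m}$ for the same estimate, computed in $\R^{md}$ from the overlapping blocks
\[
Z_t=X_t^{t+m-1},\qquad t=1,\dots,n .
\]

For independent observations, $H_n$ is well understood (Biau and Devroye \cite{BD}; Delattre and Fournier \cite{DF}; Jiao, Gao and Han \cite{JGH}; Berrett, Samworth and Yuan \cite{BSY}). Our starting point is the theorem of Devroye and Gy\"orfi \cite{DG}: when $H(f)$ is finite, $H_n$ is consistent in $L_1$ exactly when $\EXP\{\ln^+\|X_0\|\}<\infty$. They also obtain strong consistency for bounded observations.

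Much less is known for time series. The closest result is that of Young and Dunson \cite{YD}. They bound the bias of $H_n$ for densities with H\"older second derivatives and more than $d$ moments, under a $\psi$-mixing condition with a polynomial rate. Gao, Hou and Lin \cite{GHL} study the neighbor distances from a fixed point under strong mixing, and note that their results do not yield consistency of (\ref{KL}).

There are two obstacles to a general theory. First, the correction $\Psi(k)$ is right when the sample looks like a Poisson process at scale $n^{-1/d}$, and the ergodic theorem says nothing about that scale. Second, the usual covering and packing lemmas lose a factor exponential in the dimension. When $m\to\infty$, this is a nonvanishing amount of entropy per observation.

We show that $H_{n,m}/m$ is nevertheless a universally strongly consistent estimate of $h$, and we find the exact range of $m$ and the critical moment exponent. For fixed $m$ we characterize consistency without a mixing assumption. A counterexample shows that the information condition used there cannot be replaced by any growth condition, whatever the estimate. All proofs are collected in Section 3.

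\section{Consistency results}

The first theorem restricts only the marginal tail. The process need not have densities, and $h=-\infty$ is allowed.

\begin{theorem}\label{rate}
{\rm (a)} Let $(X_t)$ be stationary and ergodic with
\begin{equation}\label{log2}
\EXP\{\ln^2(1+\|X_0\|)\}<\infty .
\end{equation}
Then, with probability one,
\[
\lim_{n\to\infty}\frac{H_{n,m_n}}{m_n}=h
\]
simultaneously for all sequences such that
\begin{equation}\label{mn}
m_n\to\infty\qquad\mbox{and}\qquad m_n/\ln n\to0 .
\end{equation}

{\rm (b)} If a deterministic sequence $(m_n)$ violates (\ref{mn}), then there is a stationary ergodic process with finite $h$ and all moments finite for which $H_{n,m_n}/m_n$ does not tend to $h$ in probability.

{\rm (c)} For every $0<p<2$ there are a real i.i.d.\ process with finite $h$ and $\EXP\{\ln^p(1+|X_0|)\}<\infty$, and a sequence satisfying (\ref{mn}), such that $H_{n,m_n}/m_n\to\infty$ in probability.
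\end{theorem}

By (a), the block length may be chosen from the data, as long as (\ref{mn}) holds.

In fixed dimension the additive constant in (\ref{KL}) matters, so a finer analysis is needed. Denote mutual information by $I(\cdot\,;\cdot)$, and put $\ln^\pm x=\max(\pm\ln x,0)$.

\begin{theorem}\label{fixed}
Let $(X_t)$ be stationary and ergodic, with a marginal density $f$ of finite entropy. Assume that for some $\ell\ge1$,
\begin{equation}\label{info}
I(X_0;X_{-\infty}^{-\ell})<\infty\quad\mbox{and}\quad
\EXP\{\ln^-\|X_0-X_j\|\}<\infty\ \mbox{ for }1\le j<\ell .
\end{equation}
Then $\EXP\{|H_n-H(f)|\}\to0$ if and only if, for some $N\ge1$,
\begin{equation}\label{tail}
\EXP\Big\{\ln^+\min_{1\le j\le N}\|X_0-X_j\|\Big\}
+\EXP\Big\{\ln^+\min_{1\le j\le N}\|X_0-X_{-j}\|\Big\}<\infty .
\end{equation}
If (\ref{tail}) holds, then also $H_n\to H(f)$ a.s. If it fails for every $N$, then $\EXP\{H_n\}=\infty$ for all $n>k$.
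\end{theorem}

For independent data, (\ref{tail}) reduces to the condition of \cite{DG}. For $\ell=1$, condition (\ref{info}) says only that the entropy of $X_0$ given the past is finite. This is implied by the assumptions of \cite{YD}. Larger values of $\ell$ accommodate overlapping blocks.

\begin{corollary}\label{blocks}
Let $(X_t)$ be stationary and ergodic with $\EXP\{\ln(1+\|X_0\|)\}<\infty$ and $h>-\infty$. Then, for every fixed $m$,
\[
H_{n,m}\to H(X_1^m)\quad\mbox{a.s.\ and in }L_1 .
\]
The same holds for the estimate computed from any fixed subset of the $md$ coordinates of the blocks, the limit being the entropy of those coordinates. If moreover (\ref{log2}) holds and $m_n/\ln n\to0$, then
\[
\max_{1\le m\le m_n}\frac{|H_{n,m}-H(X_1^m)|}{m}\to0\quad\mbox{a.s.}
\]
\end{corollary}

Conditional entropies, lagged mutual informations and transfer entropies \cite{Sc} of finite order are signed sums of such entropies. The corresponding sums of Kozachenko--Leonenko estimates are therefore strongly consistent.

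The corollary covers every real ergodic Gaussian process with positive prediction error, including those with long memory. It also covers every bounded ergodic signal, for example a chaotic or quasi-periodic one, observed in independent i.i.d.\ Gaussian noise.

Finally we ask whether the information condition can be relaxed. For $\ell=1$ it means that $I(X_0;X_{-m}^{-1})$ is bounded in $m$. No unbounded growth can be permitted, for any estimate.

\begin{theorem}\label{neg}
Let $a_m>0$ and $a_m\to\infty$. For every sequence of estimates $T_n=T_n(X_1^n)$ there is a stationary ergodic process on $[0,1]$, with marginal density $f\le2$ and
\[
I(X_0;X_{-m}^{-1})\le a_m\qquad\mbox{for all }m\ge1,
\]
such that $T_n$ does not tend to $H(f)$ in probability.
\end{theorem}

Thus, over all bounded ergodic processes, the entropy rate can be estimated but the marginal entropy cannot. Theorem \ref{neg} is in the spirit of Adams and Nobel \cite{AN}, who proved that the marginal density of a general ergodic process cannot be estimated.

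\section{Proofs}

Write $\F_t=\sigma(X_{-\infty}^t)$ and
\[
\av{a_t}=\frac1n\sum_{t=1}^na_t .
\]
Let $\lambda$ be the Lebesgue measure, $\mu$ the distribution of $X_0$, and $B(x,r)$ a closed ball. A \emph{stationary sequence} always consists of the shifts of one function of the process. We use three facts.

\medskip\noindent
{\sc Conditional densities} (see Gray \cite{Gray}). If $H(f)$ and $I(X_0;X_{-\infty}^{-\ell})$ are finite, then $X_t$ has a conditional density $g_t$ given $\F_{t-\ell}$. The stationary sequence $\ln g_t(X_t)$ is integrable, with mean $I(X_0;X_{-\infty}^{-\ell})-H(f)$.

If $h$ is finite, then $H(X_1^{m+1})-H(X_1^m)$ equals both $H(f)-I(X_0;X_{-m}^{-1})$ and $H(f)-I(X_0;X_1^m)$. Information is continuous along increasing $\sigma$-fields, so
\begin{equation}\label{hI}
h=H(f)-I(X_0;X_{-\infty}^{-1})=H(f)-I(X_0;X_1^\infty).
\end{equation}

\noindent
{\sc Packing.} In a finite set of points, let $r_t$ be at most the distance from the $t$-th point to its $k$-th nearest neighbor. Then the open balls of radii $r_t/2$ around the points cover no point of the space more than $k$ times. Indeed, if $k+1$ of them had a common point, the center with the largest $r_t$ would have $k$ neighbors at distance less than $r_t$.

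\medskip\noindent
{\sc An exponential bound.} Let $Q_1,\dots,Q_n$ be adapted to a filtration $(\mathcal G_t)$, with $\EXP\{e^{Q_t}\mid\mathcal G_{t-\ell}\}\le e^c$. Successive conditioning in each residue class modulo $\ell$, followed by H\"older's inequality, gives $\EXP\exp(\sum_tQ_t/\ell)\le e^{cn/\ell}$. Hence
\begin{equation}\label{exp}
\PROB\left\{\av{Q_t}>c+\frac{3\ell\ln n}{n}\right\}\le n^{-3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $m=m_n$ and $D=md$. Let $R_t$ be the distance from $Z_t$ to its $k$-th nearest neighbor among the other blocks, and let
\[
L_t=\ln(nv_DR_t^D),\qquad\mbox{so that}\qquad H_{n,m}=\av{L_t}+O(1).
\]
By Stirling's formula, $v_D\le(2\pi e/D)^{D/2}$ and $v_D^{1/D}\sqrt D\to\sqrt{2\pi e}$.

\medskip\noindent
{\sc Part (a).} The argument discards countably many null sets, none of which depends on the sequence $(m_n)$.

For an integrable stationary sequence $\zeta_t$ we have
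\begin{equation}\label{erg}
\av{\Big|\frac1m\sum_{i=0}^{m-1}\zeta_{t+i}-\EXP\zeta_0\Big|}\to0\quad\mbox{a.s.}
\end{equation}
To see this, assume $\EXP\zeta_0=0$, fix $M$, and put $\bar\zeta_t=\frac1M\sum_{j=0}^{M-1}\zeta_{t+j}$. The left-hand side is at most
\[
\frac1n\sum_{t=1}^{n+m}|\bar\zeta_t|+\frac{2M}{mn}\sum_{t=1}^{n+m+M}|\zeta_t| .
\]
This tends a.s.\ to $\EXP|\bar\zeta_0|$, which vanishes as $M\to\infty$.

The first lemma provides a slowly varying substitute for the density of a block.

\begin{lemma}\label{ref}
For every real $a>h$ there are $\Lambda>0$ and, for all large $m$, positive functions $q=q_m$ on $\R^D$ such that $\int q\le1$, $\ln q$ is Lipschitz with constant $\Lambda\sqrt m$, and
\[
\av{\Big|\frac1m\ln q(Z_t)+a\Big|}\to0\quad\mbox{a.s.}
\]
\end{lemma}

\begin{proof}
Let $w$ be the density on $\R^d$ proportional to $(1+\|x\|)^{-d-1}$. Choose $b$ with $H(X_1^b)<ab$, and let $w_b$ be the product of $b$ copies of $w$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, applied to the divergence of the law of $X_1^b$ from $w_b$, reads
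\[
H(X_1^b)=\inf_u\Big(-\EXP\{\ln w_b(X_1^b)+u(X_1^b)\}+\ln\int e^uw_b\Big).
\]
The infimum is over bounded continuous $u$. By bounded pointwise approximation, it may be taken over bounded Lipschitz $u$. Multiplying a suitable $e^uw_b$ by a constant, we get a function $\varphi>0$ with Lipschitz logarithm, $\int\varphi\le1$ and $\EXP\ln\varphi(X_1^b)=-ab$.

Let $m\ge2b$ and $0\le j<b$. Cut $m$ consecutive positions into $j$ singletons, then groups of length $b$, and then fewer than $b$ singletons. Let $q_{m,j}$ be the product of $\varphi$ over the groups and of $w$ over the singletons. Define $q$ as the geometric mean of $q_{m,0},\dots,q_{m,b-1}$.

The arithmetic-geometric mean inequality gives $\int q\le1$, and the Cauchy--Schwarz inequality gives the Lipschitz bound. Finally, $\ln q(Z_t)$ differs from
\[
\frac1b\sum_{i=0}^{m-1}\ln\varphi(X_{t+i}^{t+i+b-1})
\]
by a bounded number of terms at the two ends of the block. Their absolute values have a.s.\ bounded averages over $t\le n$. Now apply (\ref{erg}).
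\end{proof}

The second lemma is a blockwise form of the standard likelihood ratio bound of source coding (cf.\ Barron \cite{Ba}).

\begin{lemma}\label{code}
Let $h$ be finite. For all $n$, $m\le\sqrt n$ and $t\le n$, let $p_t=p_{n,m,t}\ge0$ be a function on $\R^D$ that depends measurably on $X_{-\infty}^{t-1}$ and satisfies $\int p_t\le1$. Then
\[
\av{\Big(\frac1m\ln p_t(Z_t)+h\Big)^+}\to0\quad\mbox{a.s.}
\]
The same holds if each $p_t$ depends on $X_{t+m}^\infty$ instead.
\end{lemma}

\begin{proof}
Take $g_t$ with $\ell=1$. The conditional density of $Z_t$ given $\F_{t-1}$, evaluated at $Z_t$, is $G_t=\prod_{i=0}^{m-1}g_{t+i}(X_{t+i})$. By (\ref{hI}) and (\ref{erg}), $\av{|m^{-1}\ln G_t+h|}\to0$ a.s.

The variable $Q_t=\ln^+(p_t(Z_t)/G_t)$ is $\F_{t+m-1}$-measurable, and $\EXP\{e^{Q_t}\mid\F_{t-1}\}\le2$. Apply (\ref{exp}) with $\ell=m$, and the Borel--Cantelli lemma. Almost surely, $\av{Q_t}\le1$ for all large $n$ and all $m\le\sqrt n$. The first claim follows. For the second, condition on the future and use the second identity in (\ref{hI}).
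\end{proof}

\noindent
\emph{Step 1: the lower bound.} We show that for finite $h$,
\begin{equation}\label{low}
\av{(h-L_t/m)^+}\to0\quad\mbox{a.s.}
\end{equation}
As in the coding argument of \cite{OW}, a block is described by pointing to a nearby block. For $z\in\R^D$ put $y(z)=nv_D\|z\|^De^{-mh}$ and
\[
K(z)=\tfrac12e^{-mh}y(z)^{-1/2}\,\IND_{y(z)<1}.
\]
Then $\int K=1/n$.

Let $j<t$ and hold $X_{-\infty}^{t-1}$ fixed. Then $Z_t-Z_j$ is an affine function of $Z_t$ whose linear part is triangular with unit diagonal. This map preserves volume, even when the two blocks overlap. Therefore
\[
p_t(Z_t)=\sum_{1\le j<t}K(Z_t-Z_j)
\]
defines a function as in Lemma \ref{code}. By time reversal, so does $p'_t(Z_t)=\sum_{t<j\le n}K(Z_t-Z_j)$. If $L_t<mh$, then
\[
\max\big(p_t(Z_t),p_t'(Z_t)\big)\ge\tfrac12e^{-mh}e^{(mh-L_t)/2}.
\]
So Lemma \ref{code} gives (\ref{low}). This step uses only the first logarithmic moment.

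\medskip\noindent
\emph{Step 2: very large distances.} Put $\tau_t=\ln^+(R_t/(2\sqrt D))$. We show that
\begin{equation}\label{far}
\av{(\tau_t-1)^+}\to0\quad\mbox{a.s.}
\end{equation}
Let $\xi_t=\ln(1+\|X_t\|)$ and
\[
y_t=\frac{4(d+1)}{\ln n}\sum_{i=0}^{m-1}\xi_{t+i}^2 .
\]
By (\ref{log2}), (\ref{mn}) and the ergodic theorem, $\av{y_t}\to0$ a.s. By (\ref{log2}) and the Borel--Cantelli lemma, a.s.\ for large $n$,
\[
\max_{t\le n}\tau_t\le\max_{1\le t\le2n}\xi_t\le\sqrt n .
\]

For an integer $y\ge1$, let $[x]_y\in\mathbb Z^d$ be obtained by rounding the coordinates of $e^{-y}x$ toward zero. If $[X_t]_y\ne0$, then $\xi_t\ge y$. Hence $\ln(1+\|[X_t]_y\|)\le\xi_t^2/y$ in all cases. So $y\ge y_t$ implies
\[
\prod_{i=0}^{m-1}\big(1+\|[X_{t+i}]_y\|\big)^{-d-1}\ge n^{-1/4}.
\]
At most $n^{1/4}C^m$ rounded blocks satisfy this inequality, where $C=\sum_{x\in\mathbb Z^d}(1+\|x\|)^{-d-1}$.

Two blocks with the same rounding are within distance $2e^y\sqrt D$. Thus each rounded block accounts for at most $k$ indices with $\tau_t>y$. For large $n$, it follows that at most $kn^{1/4}C^m\le n^{1/3}$ indices satisfy $y_t\le y<\tau_t$. Since
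\[
(\tau_t-1)^+\le\sum_{y\ge1}\IND_{y<\tau_t}\le y_t+\sum_{1\le y\le\sqrt n}\IND_{y_t\le y<\tau_t},
\]
we get $\av{(\tau_t-1)^+}\le\av{y_t}+n^{-1/6}$. This proves (\ref{far}).

\medskip\noindent
\emph{Step 3: an upper bound up to a constant.} Let $c=1+d\ln2$. We show that for each integer $a>h$,
\begin{equation}\label{crude}
\av{(L_t/m-a-c)^+}\to0\quad\mbox{a.s.}
\end{equation}
Take $q$ from Lemma \ref{ref}. Put $r_t=\min(R_t,\sqrt m/\Lambda)$ and $L'_t=\ln(nv_Dr_t^D)$. On $B(Z_t,r_t/2)$ we have $q\ge e^{-m}q(Z_t)$, so the packing property yields
\[
\av{\exp\big(L'_t+\ln q(Z_t)-cm\big)}=\sum_{t=1}^nv_D(r_t/2)^De^{-m}q(Z_t)\le k .
\]
As $x^+\le e^x$, Lemma \ref{ref} gives (\ref{crude}) with $L'_t$ in place of $L_t$.

If $R_t>r_t$, then $L'_t/m=(\ln n)/m+O(1)\to\infty$. Therefore $\av{\IND_{R_t>r_t}}\to0$ a.s. For a constant $C'$ depending only on $d$ and $\Lambda$,
\[
L_t/m\le L'_t/m+d(\tau_t-1)^++C'\,\IND_{R_t>r_t}.
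\]
Now (\ref{crude}) follows from (\ref{far}). If $h=-\infty$, we let $a\to-\infty$, and part (a) is proved. From now on $h$ is finite.

\medskip\noindent
\emph{Step 4: removing the constant.} Fix a rational $\epsilon\in(0,1)$. We show that
\begin{equation}\label{fine}
\av{\IND_{L_t>m(h+6d\epsilon)}}\to0\quad\mbox{a.s.}
\end{equation}
Step 3 lost a factor $2^D$ by halving the radii. To avoid this, we prove that a Gaussian perturbation of a typical block hardly decreases its distance to the earlier blocks. An isolated block then occupies, on the exponential scale, nearly the volume of its whole neighbor ball.

Take $q$ from Lemma \ref{ref} with $a=h+\epsilon^2/4$. Define $r$ and $s$ by
\[
nv_Dr^D=e^{m(h+6d\epsilon)},\qquad r=(1+3\epsilon)s .
\]
We have to show that $R_t>r$ for only $o(n)$ indices. By (\ref{mn}), $s=o(\sqrt m)$. Hence $\ln q$ varies by at most $\beta m$ over distances up to $2s$, where $\beta=2\Lambda s/\sqrt m\to0$.

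For $t\ge m+k$, let $\rho_t(z)$ be the distance from $z$ to its $k$-th nearest neighbor among $Z_1,\dots,Z_{t-m}$. This function is $1$-Lipschitz and is determined by $X_1^{t-1}$. Also, $\rho_t(Z_t)\ge R_t$.

Let $W$ and $W'$ be independent centered Gaussian vectors in $\R^D$, with independent coordinates of variance $s^2/(2D)$. Write $\PROB_*$ and $\EXP_*$ for integration over $W,W'$ with the data fixed, and put $\bar\rho_t(z)=\EXP_*\rho_t(z+W)$. The Gaussian concentration inequality for Lipschitz functions \cite[Theorem 5.6]{BLM} gives, for every $z$ and either sign,
\begin{equation}\label{gauss}
\PROB_*\big\{\pm(\rho_t(z+W)-\bar\rho_t(z))>\epsilon s\big\}\le e^{-\epsilon^2D}.
\end{equation}
Consider the exceptional set
\[
A_t=\Big\{z:\ \PROB_*\{\rho_t(z)>\bar\rho_t(z+W)+\epsilon s\}\ge\tfrac12\Big\},
\]
and put $A_t=\emptyset$ for $t<m+k$. For large $n$ we have $\PROB_*\{\|W\|>s\}\le1/4$. The substitution $x=z+W$, the symmetry of $W$ and (\ref{gauss}) then give
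\begin{align*}
\frac14\int_{A_t}q
&\le e^{\beta m}\,\EXP_*\int q(z+W)\,\IND_{\rho_t(z)>\bar\rho_t(z+W)+\epsilon s}\,dz\\
&=e^{\beta m}\int q(x)\,\PROB_*\{\rho_t(x-W)>\bar\rho_t(x)+\epsilon s\}\,dx\\
&\le e^{\beta m-\epsilon^2D}.
\end{align*}
Thus $p_t=e^{\epsilon^2m/2}q\,\IND_{A_t}$ has integral at most one for large $n$. Put $p_t=0$ whenever this function is undefined or has a larger integral. For large $n$, $Z_t\in A_t$ implies
\[
\frac{\epsilon^2}4=\Big(\frac1m\ln p_t(Z_t)+h\Big)-\Big(\frac1m\ln q(Z_t)+a\Big).
\]
By Lemmas \ref{ref} and \ref{code}, a.s.\ only $o(n)$ indices satisfy $Z_t\in A_t$. By Lemma \ref{ref}, only $o(n)$ indices satisfy $q(Z_t)<e^{-m(h+\epsilon)}$. It remains to bound the size of
\[
J=\big\{t\in[m+k,n]:\ R_t>r,\ Z_t\notin A_t,\ q(Z_t)\ge e^{-m(h+\epsilon)}\big\}.
\]

Let $t\in J$. With $\PROB_*$-probability at least $1/2$,
\[
\bar\rho_t(Z_t+W)\ge\rho_t(Z_t)-\epsilon s>(1+2\epsilon)s .
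\]
Apply (\ref{gauss}) to $W'$, and note that $\|W+W'\|/s\to1$ in probability. For large $n$, uniformly in $t\in J$, the point $Z_t+W+W'$ belongs with probability at least $1/4$ to
\[
C_t=\big\{z:\ \rho_t(z)>(1+\epsilon)s,\ \ (1-\epsilon)s\le\|z-Z_t\|\le(1+\epsilon)s\big\}.
\]
On $C_t$, the density of that point is at most
\[
\Big(\frac{2\pi s^2}{D}\Big)^{-D/2}e^{-(1-\epsilon)^2D/2}
\le\frac{e^{\epsilon D}}{v_Ds^D}\le\frac{e^{4\epsilon D}}{v_Dr^D}.
\]
So $\lambda(C_t)\ge\frac14v_Dr^De^{-4\epsilon D}$. Since $q\ge e^{-m(h+\epsilon+\beta)}$ on $C_t$,
\[
\int_{C_t}q\ge\frac1{4n}e^{(\epsilon-\beta)m}.
\]

No point $z$ lies in more than $m+k$ of the sets $C_t$. Indeed, let $t$ be the largest index with $z\in C_t$. Then $\rho_t(z)>(1+\epsilon)s$, so $z\in C_j$ for fewer than $k$ indices $j\le t-m$. As $\int q\le1$, we conclude that
\[
|J|/n\le4(m+k)e^{-(\epsilon-\beta)m}\to0 .
\]
This proves (\ref{fine}).

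Finally, for an integer $a>h$,
\[
(L_t/m-h)^+\le6d\epsilon+(a+c-h)\IND_{L_t>m(h+6d\epsilon)}+(L_t/m-a-c)^+ .
\]
Since $\epsilon$ is arbitrary, (\ref{low}), (\ref{crude}) and (\ref{fine}) give $\av{|L_t/m-h|}\to0$ a.s. Part (a) follows.

\medskip\noindent
{\sc Part (b).} Suppose first that $m_n$ takes some value $m$ infinitely often. Let the coordinates of $X_t$ be independent stationary Gaussian autoregressions of order one with nonzero coefficient. The first claim of Corollary \ref{blocks}, whose proof does not use Theorem \ref{rate}, gives $H_{n,m}/m\to H(X_1^m)/m>h$ a.s.

Otherwise there is a constant $C$ such that $n\le e^{Cm_n}$ along a subsequence, to which we now restrict $n$. Let the $X_t$ be i.i.d.\ uniform on $[0,1]^d$, so that $h=0$. By the volume preservation in Step 1, $Z_t-Z_j$ has a density bounded by one for $j\ne t$. For a small enough $\alpha>0$,
\[
\PROB\Big\{\min_{1\le j<t\le n}\|Z_t-Z_j\|\le\alpha\sqrt D\Big\}\le e^{2Cm}(2\pi e\alpha^2)^{D/2}\to0 .
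\]
Apply the map $u\mapsto(Mu+\lfloor Mu\rfloor)/(2M)$ to every coordinate, where $M$ is a large integer. The new i.i.d.\ process has entropy rate $-d\ln2$, and each $R_t$ changes by at most $\sqrt D/M$. With probability tending to one, the two values of $H_{n,m}/m$ differ by at most
\[
d\,\big|\ln\big(1-1/(\alpha M)\big)\big|<\tfrac d2\ln2 .
\]
The estimate therefore fails for at least one of the two processes.

\medskip\noindent
{\sc Part (c).} Choose $\max(p,1)<\theta<2$. Let the $X_t$ be i.i.d.\ and positive, with $\PROB\{\ln X_0>x\}=x^{-\theta}$ for $x\ge1$. Then $h$ and the $p$-th logarithmic moment are finite, and $f(x)\le2/x$. Take $m=\lceil(\ln n)^{\theta/2}\rceil$.

The probability that $X_i>n^4$ and $|X_i-X_j|\le n$ for some distinct $i,j\le2n$ is $O(1/n)$. Outside this event, every block with a coordinate above $n^4$ has $R_t>n$. For large $n$, such a block has $L_t/m\ge\frac12\ln n$.

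The proportion of these blocks has mean asymptotic to $m(4\ln n)^{-\theta}$ and variance at most $2m/n$. Since $m(\ln n)^{1-\theta}\to\infty$, Chebyshev's inequality gives $\av{(L_t/m-h)^+}\to\infty$ in probability. Together with (\ref{low}), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Now put $L_t=\ln(nv_dR_{n,t}^d)$. Let $g_t$ be the conditional density of $X_t$ given $\F_{t-\ell}$. By (\ref{info}), the $X_t$ are a.s.\ distinct.

Call a nonnegative quantity depending on $n$ and a level $K$ \emph{negligible} if its a.s.\ upper limit in $n$, and the upper limit of its expectation, are bounded by constants that tend to zero as $K\to\infty$. For instance, $\av{(\zeta_t-K)^+}$ is negligible for every integrable stationary sequence $\zeta_t$.

Let $\Gamma_k$ be a gamma variable with shape $k$ and scale one, independent of $X_0$. We prove three claims.
\begin{itemize}
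\item[(A)] Almost surely, the empirical distribution of $L_1,\dots,L_n$ converges weakly to the law of $\ln(\Gamma_k/f(X_0))$.
\item[(B)] The quantity $\av{(-L_t-K)^+}$ is integrable for every $n>k$, and is negligible.
\item[(C)] Under (\ref{tail}), $\av{(L_t-K)^+}$ is negligible.
\end{itemize}
The limit law in (A) has mean $\Psi(k)+H(f)$. Under (\ref{tail}), truncation at $\pm K$ therefore gives $H_n\to H(f)$ a.s.\ and in $L_1$. If (\ref{tail}) fails for $N=n-1$, then $\EXP L_1^+=\infty$ or $\EXP L_n^+=\infty$, and (B) gives $\EXP\{H_n\}=\infty$. So the three claims imply the theorem.

\medskip\noindent
{\sc Proof of (A).} We combine Lindeberg's replacement method with the averaging of conditional densities. The latter device comes from density estimation for ergodic samples, see Gy\"orfi \cite{Gy}. For related limit theorems on geometric functionals of Markov chains, see Krebs \cite{Kr}.

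Fix a rational $s>0$, and define $r$ by $nv_dr^d=s$. By absolute continuity,
\[
\omega_n=\sup_x\mu(B(x,2r))\to0 .
\]
For a finite multiset $S$, let $\Phi(S)$ count the points of $S$ that have fewer than $k$ other points of $S$ within distance $r$. Thus $\Phi(X_1^n)$ is the number of $t$ with $L_t>\ln s$.

Let $\Delta(x,S)$ be the change in $\Phi$ when $x$ is added to $S$. It depends only on the points of $S$ in $B(x,2r)$. By the packing property, at most $\kappa=k3^d$ of the points counted by $\Phi(S)$ lie in $B(x,r)$. Hence $|\Delta|\le\kappa$.

Let $Y_1,\dots,Y_n$ be i.i.d.\ with density $f$, independent of the process. The Lebesgue differentiation theorem gives $n\mu(B(x,r))\to sf(x)$ a.e., and so
\begin{align*}
\frac{\EXP\Phi(Y_1^n)}n&=\int\PROB\big\{{\rm Bin}\big(n-1,\mu(B(x,r))\big)<k\big\}f(x)\,dx\\
&\to\PROB\{\Gamma_k>sf(X_0)\}.
\end{align*}
It suffices to prove that $\Phi(X_1^n)-\EXP\Phi(Y_1^n)=o(n)$ a.s.

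Let $S_t$ consist of $X_1,\dots,X_{t-1},Y_{t+1},\dots,Y_n$, and put
\[
u_t(x)=\EXP_Y\{\Delta(x,S_t)-\Delta(Y_t,S_t)\},
\]
where only the $Y_i$ are integrated out. The function $u_t$ is determined by $X_1^{t-1}$. It satisfies $|u_t|\le2\kappa$ and $\int u_tf=0$. By telescoping,
\[
\Phi(X_1^n)-\EXP\Phi(Y_1^n)=\sum_{t=1}^nu_t(X_t).
\]
The multisets $S_t$ and $S_{t+j}$ differ only in $X_t^{t+j-1}$ and $Y_{t+1}^{t+j}$. The locality of $\Delta$ thus gives
\begin{equation}\label{slow}
|u_{t+j}(x)-u_t(x)|\le2\kappa\sum_{i=t}^{t+j-1}\IND_{\|x-X_i\|\le2r}+6\kappa j\omega_n .
\end{equation}
Fix $M$, put $M'=\ell+M$, and define
\[
V_t=\frac1M\sum_{j=\ell}^{M'-1}u_t(X_{t+j}).
\]
By (\ref{slow}),
\[
\Big|\sum_{t=1}^nu_t(X_t)-\sum_{t=1}^{n-M'}V_t\Big|
\le2\kappa M'+6\kappa M'n\omega_n+2\kappa\sum_{t=1}^n\sum_{i=1}^{M'}\IND_{\|X_t-X_{t-i}\|\le2r}.
\]
The right-hand side is $o(n)$ a.s. For the last term, replace $2r$ by a fixed $\delta>0$, apply the ergodic theorem, and let $\delta\to0$.

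Along each residue class modulo $M'$, the variables $V_t-\EXP\{V_t\mid\F_t\}$ are martingale differences bounded by $4\kappa$. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, their sum is $o(n)$ a.s.

For $j\ge\ell$ we have $\F_t\subset\F_{t+j-\ell}$. Since $\int u_tf=0$, it follows that $|\EXP\{V_t\mid\F_t\}|\le2\kappa\Theta_t$, where
\[
\Theta_t=\EXP\bigg\{\int\Big|\frac1M\sum_{j=\ell}^{M'-1}g_{t+j}(x)-f(x)\Big|\,dx\ \bigg|\ \F_t\bigg\}.
\]
This is a stationary sequence that does not depend on $n$. Therefore, a.s.,
\[
\limsup_n\frac{|\Phi(X_1^n)-\EXP\Phi(Y_1^n)|}n
\le2\kappa\int\EXP\Big|\frac1M\sum_{j=1}^Mg_j(x)-f(x)\Big|\,dx .
\]
For a.e.\ $x$, the stationary sequence $g_j(x)$ has mean $f(x)$. By the ergodic theorem the integrand tends to zero as $M\to\infty$, and it is at most $2f(x)$. This proves (A).

\medskip\noindent
{\sc Proof of (B).} Put $\chi(r)=(-\ln(nv_dr^d)-K)^+$, a nonincreasing function. Let $R'_t=\min_{1\le j<t}\|X_t-X_j\|$, with $R'_1=\infty$.

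If $X_j$ is a first nearest neighbor of $X_i$, then $R_{n,i}\ge R'_{\max(i,j)}$. Two points with the same nearest neighbor subtend an angle of at least $\pi/3$ at it. So each point is a nearest neighbor of at most $\gamma_d$ others, where $\gamma_d$ depends only on $d$. Hence
\[
\av{\chi(R_{n,t})}\le(1+\gamma_d)\av{\chi(R'_t)}.
\]
Moreover,
\[
\chi(R'_t)\le U_t(X_t)+\sum_{j=1}^{\ell-1}\chi(\|X_t-X_{t-j}\|),
\qquad U_t(x)=\max_{1\le j\le t-\ell}\chi(\|x-X_j\|),
\]
where an empty maximum is zero. By (\ref{info}), the averages of the terms with $j<\ell$ are integrable and negligible.

For $y>0$, the set $\{U_t>y\}$ is a union of at most $n$ balls, each of volume $e^{-K-y}/n$. Consequently $\int(e^{U_t/2}-1)\,d\lambda\le e^{-K}$. Put
\[
Q_t=\tfrac12U_t(X_t)-\big(\ln g_t(X_t)-K/2\big)^+ .
\]
Then
\[
\EXP\{e^{Q_t}\mid\F_{t-\ell}\}=\int e^{U_t/2}\min(g_t,e^{K/2})\,d\lambda\le1+e^{-K/2}.
\]
Jensen's inequality gives $\EXP Q_t\le e^{-K/2}$. By (\ref{exp}) and the Borel--Cantelli lemma, $\limsup_n\av{Q_t}\le e^{-K/2}$ a.s. Since $\ln g_t(X_t)$ is integrable, $\av{U_t(X_t)}$ is integrable and negligible. This proves (B).

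\medskip\noindent
{\sc Proof of (C).} Put $\delta_t^\pm=\min_{1\le j\le N}\|X_t-X_{t\pm j}\|$, and let $\lfloor x\rfloor$ be the vector of integer parts of $x$. We first show that $\lfloor X_0\rfloor$ has finite Shannon entropy.

Start at time $0$ and jump repeatedly from $t$ to an index attaining $\delta_t^-$. Stop at the first index $-J\le-\ell$. Then $J$ takes at most $N$ values, and
\[
\|X_0-X_{-J}\|\le\sum_{i=0}^{\ell-1}\delta_{-i}^- .
\]
By (\ref{tail}), the lattice vector $V=\lfloor X_0\rfloor-\lfloor X_{-J}\rfloor$ has a finite logarithmic moment, and hence a finite Shannon entropy $H_S(V)$. As $\lfloor X_0\rfloor$ is a function of $X_{-\infty}^{-\ell}$, $J$ and $V$,
\[
H_S(\lfloor X_0\rfloor)\le I(X_0;X_{-\infty}^{-\ell})+\ln N+H_S(V)<\infty .
\]
In other words, $\ln w(X_0)$ is integrable, where $w(x)$ now denotes the probability of the unit lattice cube containing $x$.

For $n>2kN$, one can make $k$ such jumps from any $t$, either all forward or all backward, without leaving $\{1,\dots,n\}$. Thus
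\[
R_{n,t}\le b_t=\sum_{|j|\le kN}(\delta^+_{t+j}+\delta^-_{t+j}),
\qquad\mbox{and}\qquad\EXP\ln^+b_0<\infty .
\]
Let $r_t=\min(R_{n,t},1)$. By the packing property, the sum of $v_dr_t^d$ over the observations in one unit cube is at most $k4^d$. Hence $\av{nv_dr_t^dw(X_t)}\le k4^d$. Finally,
\[
L_t\le\ln\big(nv_dr_t^dw(X_t)\big)+\zeta_t,\qquad\zeta_t=-\ln w(X_t)+d\ln^+b_t ,
\]
and $\zeta_t$ is an integrable stationary sequence. Using $x^+\le e^x$, we obtain
\[
\av{(L_t-K)^+}\le k4^de^{-K/2}+\av{(\zeta_t-K/2)^+}.
\]
This proves (C).
\end{proof}

\begin{proof}[Proof of Corollary \ref{blocks}]
Let $V_t$ consist of a fixed subset of the coordinates of $X_t^{t+m-1}$. We apply Theorem \ref{fixed} to the process $(V_t)$ with $\ell=m$.

All block entropies are finite. By subadditivity, so is the entropy of every finite set of distinct coordinates of the process. Next,
\[
I(V_0;V_{-\infty}^{-m})\le I(X_0^{m-1};X_{-\infty}^{-1})=H(X_1^m)-mh<\infty .
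\]
For $j\ge1$, let $A$ and $B$ be the first coordinates of $V_0$ and $V_j$. Let $q(x,y)$ be the density on $\R^2$ proportional to
\[
(1+|x|)^{-2}\,|x-y|^{-1/2}\,(1+|x-y|)^{-1}.
\]
From $-\infty<H(A,B)\le-\EXP\ln q(A,B)$ we get $\EXP\ln^-|A-B|<\infty$. Hence (\ref{info}) holds. The logarithmic moment gives (\ref{tail}) with $N=1$. This proves the claims for fixed $m$.

For the uniform claim, consider a maximizing value of $m$ for each $n$. Every subsequence has a further subsequence along which these values are constant or tend to infinity. In the first case, use what was just proved. In the second case, use Theorem \ref{rate}(a) and $H(X_1^m)/m\to h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
The binary expansion of $X_t$ will be the concatenation of words $W_{1,t},W_{2,t},\dots$. The processes $(W_{i,t})_t$, $i\ge1$, are independent, and we call them levels.

Level $i$ has two parameters: a power of two $N_i$, and a number $\epsilon_i\in(0,1]$. The word $W_{i,t}$ consists of an address of $\log_2N_i$ bits followed by one further bit. The addresses are i.i.d.\ and uniform. The further bit is the entry at that address in a table of $N_i$ independent fair bits. At each time, the whole table is redrawn with probability $\epsilon_i$, and is otherwise kept. The table process is stationary and independent of the addresses.

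Each level is mixing in the sense of ergodic theory. So is their independent product, and hence $(X_t)$ is stationary and ergodic. Its marginal is uniform on $[0,1]$, so $H(f)=0$.

The current address is independent of the past. If it differs from the preceding $m$ addresses, then the further bit is conditionally fair given that address and the preceding $m$ words. Since information adds over independent levels,
\begin{equation}\label{Im}
I(X_0;X_{-m}^{-1})\le\sum_{i\ge1}\min(1,m/N_i)\ln2 .
\end{equation}

We choose the parameters, together with sample sizes $n_i$, by induction, starting from $n_0=1$. At stage $i$, take $N_i\ge2^in_{i-1}^2$ so large that
\[
\min(1,m/N_i)\le2^{-i}a_m\qquad\mbox{for all }m\ge1 .
\]
This is possible because $a_m>0$ and $a_m\to\infty$. It keeps the right-hand side of (\ref{Im}) below $a_m$.

For a table $b\in\{0,1\}^{N_i}$, define a process $P_{i,b}$ as follows. Levels $1,\dots,i-1$ are as already chosen, level $i$ always uses the table $b$, and all later digits are i.i.d.\ fair bits. This process is stationary and ergodic, and it satisfies the information bound. Its marginal is uniform on a set of measure $1/2$, so its marginal entropy is $-\ln2$.

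If $T_n$ is inconsistent for some $P_{i,b}$, the theorem is proved. Otherwise, since there are finitely many tables, we can choose $n_i>n_{i-1}$ such that
\[
P_{i,b}\{|T_{n_i}+\ln2|>1/i\}\le1/i\qquad\mbox{for all }b .
\]
Put $\epsilon_i=1/(in_i)$ and go to the next stage.

Suppose that the induction never stops, and consider the first $n_i$ observations of the resulting process. Modify them in two ways. At level $i$, use the table of time $1$ throughout. At each level $j>i$ where some address occurs twice, replace all $n_i$ further bits by fresh fair bits.

At a level with distinct addresses, the further bits are already independent and fair. The law of the modified sample is therefore the average over $b$ of its laws under $P_{i,b}$. The modified sample differs from the original one with probability at most
\[
n_i\epsilon_i+\sum_{j>i}\frac{n_i^2}{N_j}\le\frac1i+2^{-i}.
\]
Thus $T_{n_i}\to-\ln2$ in probability, whereas $H(f)=0$.
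\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T. M. Adams and A. B. Nobel. On density estimation from ergodic processes. {\em Annals of Probability}, 26:794--804, 1998.

\bibitem{Ba} A. R. Barron. The strong ergodic theorem for densities: generalized Shannon--McMillan--Breiman theorem. {\em Annals of Probability}, 13:1292--1303, 1985.

\bibitem{BSY} T. B. Berrett, R. J. Samworth and M. Yuan. Efficient multivariate entropy estimation via $k$-nearest neighbour distances. {\em Annals of Statistics}, 47:288--318, 2019.

\bibitem{BD} G. Biau and L. Devroye. {\em Lectures on the Nearest Neighbor Method}. Springer, Cham, 2015.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Deb} \L. D\c{e}bowski. Universal densities exist for every finite reference measure. arXiv:2209.11981, 2022.

\bibitem{DF} S. Delattre and N. Fournier. On the Kozachenko--Leonenko entropy estimator. {\em J. Statistical Planning and Inference}, 185:69--93, 2017.

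\bibitem{DG} L. Devroye and L. Gy\"orfi. On the consistency of the Kozachenko--Leonenko entropy estimate. arXiv:2102.12952, 2021.

\bibitem{DE} P. Dupuis and R. S. Ellis. {\em A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, New York, 1997.

\bibitem{FR} A. Feutrill and M. Roughan. NPD entropy: a non-parametric differential entropy rate estimator. arXiv:2105.11580, 2021.

\bibitem{GHL} Y. Gao, Y. Hou and Z. Lin. Nearest-neighbor radii under dependent sampling. arXiv:2605.14343, 2026.

\bibitem{Gra} P. Grassberger. Estimating the information content of symbol sequences and efficient codes. {\em IEEE Trans. Information Theory}, 35:669--675, 1989.

\bibitem{Gray} R. M. Gray. {\em Entropy and Information Theory}, second edition. Springer, New York, 2011.

\bibitem{Gy} L. Gy\"orfi. Strongly consistent density estimate from ergodic sample. {\em J. Multivariate Analysis}, 11:81--84, 1981.

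\bibitem{JGH} J. Jiao, W. Gao and Y. Han. The nearest neighbor information estimator is adaptively near minimax rate-optimal. arXiv:1711.08824, 2017.

\bibitem{KASW} I. Kontoyiannis, P. H. Algoet, Yu. M. Suhov and A. J. Wyner. Nonparametric entropy estimation for stationary processes and random fields, with applications to English text. {\em IEEE Trans. Information Theory}, 44:1319--1327, 1998.

\bibitem{KL} L. F. Kozachenko and N. N. Leonenko. Sample estimate of the entropy of a random vector. {\em Problems of Information Transmission}, 23:95--101, 1987.

\bibitem{Kr} J. Krebs. On limit theorems for persistent Betti numbers from dependent data. arXiv:1905.04045, 2019.

\bibitem{OW} D. S. Ornstein and B. Weiss. Entropy and data compression schemes. {\em IEEE Trans. Information Theory}, 39:78--83, 1993.

\bibitem{Ry} B. Ryabko. Compression-based methods for nonparametric prediction and estimation of some characteristics of time series. {\em IEEE Trans. Information Theory}, 55:4309--4315, 2009.

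\bibitem{Sc} T. Schreiber. Measuring information transfer. {\em Physical Review Letters}, 85:461--464, 2000.

\bibitem{Sh} P. C. Shields. Entropy and prefixes. {\em Annals of Probability}, 20:403--409, 1992.

\bibitem{Si} H. Singh, N. Misra, V. Hnizdo, A. Fedorowicz and E. Demchuk. Nearest neighbor estimates of entropy. {\em Am. J. Math. Manag. Sci.}, 23:301--321, 2003.

\bibitem{WZ} A. D. Wyner and J. Ziv. Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression. {\em IEEE Trans. Information Theory}, 35:1250--1258, 1989.

\bibitem{YD} A. L. Young and D. B. Dunson. Consistent entropy estimation for stationary time series. arXiv:1904.05850, 2019.

\end{thebibliography}
\end{document}
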